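\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.25in]{geometry}
\usepackage{times}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Finite-Sample Bounds for Roy's Largest Root\\ Under Covariance Alternatives of Any Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The power of Roy's test for signal detection depends on the largest eigenvalue of a real Wishart matrix with general covariance. Simple formulas for its law are known only asymptotically, and under conditions on the population spectrum. We prove that for every dimension, sample size and covariance matrix, its upper tail is bounded by the Tracy--Widom tail at an explicit argument. There is no error term and no unspecified constant. The bound is attained in the high-dimensional limit, and a lower bound shows that its exponent is correct for every covariance matrix. We also bound the median from below by the largest zero of an explicit polynomial, which gives guaranteed power against any number of signals. The proofs combine Ehrhard's inequality with a deterministic motion of the population eigenvalues, which shows that the identity covariance is extremal.
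\end{abstract}\section{An example}

We start with the detection of an unrestricted number of Gaussian signals in noise of known covariance. After whitening, $n$ observations from $m$ sensors have a sum of squares and products matrix
\[
H\sim W_m(n,\Sigma),\qquad \Sigma=I+\Omega ,
\]
where $\Omega$ is the covariance of the signals. Roy's test rejects $\Omega=0$ when the largest eigenvalue $\ell_1=\ell_1(H)$ is large. Johnstone and Nadler (2017) approximate the law of $\ell_1$ when $\Omega$ has rank one and the noise is small. Here $\Sigma$ is any positive definite matrix, with eigenvalues $\lambda_1\ge\dots\ge\lambda_m$, and no limit is taken.

Our bounds are expressed through one strictly convex function,
\begin{equation}\label{eq:psi}
\psi(t)=\frac{n+1}{t}+\frac{2\lambda_1}{1-\lambda_1t}+\sum_{j=1}^m\frac{\lambda_j}{1-\lambda_jt},
\qquad 0<t<1/\lambda_1 .
\end{equation}
This is the function that locates the upper edge of the Mar\v{c}enko--Pastur spectrum (Silverstein and Choi, 1995), with one extra observation and two extra copies of $\lambda_1$. Write $\mu$ for its minimum, and put
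\begin{equation}\label{eq:Delta}
\Delta(x)=\int_0^{1/\lambda_1}\{x-\psi(t)\}_+\,dt,\qquad s(x)=\{3\Delta(x)/4\}^{2/3}.
\end{equation}
Thus $\Delta(x)$ is the area between the graph of $\psi$ and the horizontal line at height $x$. Let $F_1$ be the Tracy--Widom distribution function for real matrices.

\begin{proposition}\label{prop:main}
There is an absolute constant $c_0>0$ with the following property. Let $H\sim W_m(n,\Sigma)$, with any $m\ge1$, $n\ge1$ and positive definite $\Sigma$. Then for all $x\ge\mu$,
\begin{equation}\label{eq:main}
c_0\,\{1+\Delta(x)\}^{-4}e^{-\Delta(x)/2}\ \le\ \pr(\ell_1>x)\ \le\ 1-F_1\{s(x)\}.
\end{equation}
\end{proposition}

The integral in \eqref{eq:Delta} is elementary once the two roots of $\psi(t)=x$ are found. Since $1-F_1(0)\approx0.168$, the range $x\ge\mu$ includes all the usual significance levels. The right side of \eqref{eq:main} is at most a constant times $e^{-\Delta(x)/2}$, so the two sides differ by at most a polynomial factor in $\Delta(x)$.

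Suppose, for instance, that $n=999$ and that $\Sigma$ has $498$ eigenvalues equal to $2$ and $500$ equal to $1$. Limit theory suggests that the upper $1\%$ point of $\ell_1$ is near $6612$. Proposition \ref{prop:main} proves that it is at most $6635$. The classical bound from Gaussian concentration is $7511$.

\section{Introduction}

The largest root test of Roy (1957) applies to each of the five problems classified by James (1964). Its null distribution can be computed exactly (Chiani, 2014), and the Tracy--Widom law approximates it well (Johnstone, 2001). For two Wishart matrices, Johnstone (2009) found numerically that the approximation is nearly always conservative. Much less is known under the alternative. Johnstone and Nadler (2017) treat rank one in all five problems. They note that their approximations deteriorate as the dimension grows, and they leave higher rank open. We address both issues for the first of the five problems, that of a Wishart matrix with general covariance.

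Earlier work on this problem is of three kinds. The first is exact. The distribution function of $\ell_1$ is a hypergeometric function of matrix argument (Constantine, 1963), and satisfies the differential equations of Muirhead (1970). Hashiguchi et al.\ (2013) integrate these equations as a system of size $2^m$, and Wirtz et al.\ (2015) give an $n$-fold oscillatory integral. Neither representation yields a simple bound.

The second kind is asymptotic. If $m$ and $n$ grow in proportion and the top of the population spectrum is regular, then $\ell_1$ has a Tracy--Widom limit (El Karoui, 2007; Lee and Schnelli, 2016; Knowles and Yin, 2017). Isolated population eigenvalues produce Gaussian or transitional limits (Baik et al., 2005; Paul, 2007; Mo, 2012; Bloemendal and Vir\'ag, 2013). Large deviation limits are given by Maillard (2021) and Husson and McKenna (2024). These results do not supply numerical guarantees for given $m$, $n$ and $\Sigma$.

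The third kind consists of inequalities. Gaussian comparison and concentration (Davidson and Szarek, 2001; Koltchinskii and Lounici, 2017) apply to every $\Sigma$, as do the matrix concentration bounds of Bandeira et al.\ (2023), which identify the spectral edge to leading order. When $m\asymp n$ these allow deviations of order $n^{1/2}$ or more, whereas the true order is $n^{1/3}$. For $\Sigma=I$, Ledoux and Rider (2010) obtain the correct order. Baslingker et al.\ (2024) and Baslingker (2026) study the optimal constant in the exponent for the null ensembles. Brailovskaya and van Handel (2024) reach the Tracy--Widom scale for matrices with unequal variances, by comparison with a homogeneous matrix; in general this does not give the correct edge. We know of no earlier inequality for general $\Sigma$ that is asymptotically exact on the scale of the fluctuations.

\smallskip
\textit{Contributions of the paper.} Proposition \ref{prop:main} is such an inequality. It rests on a comparison theorem, Proposition \ref{prop:compare}: among all covariance matrices and thresholds with a given area $\Delta$, the identity matrix gives the largest tail probability. Corollary \ref{cor:scale} determines the variance of $\ell_1$ up to absolute constants, for all $m$, $n$ and $\Sigma$. Proposition \ref{prop:power} gives a computable lower bound on power.

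The method is as follows. Muirhead's equations express a second derivative of the distribution function as a combination of first derivatives. The inequality of Ehrhard (1983) fixes the sign of that second derivative wherever the probability is at least $1/2$. The probability is therefore monotone along certain explicit flows. We make the population eigenvalues follow the critical points of an auxiliary function, so that $\Delta$ is conserved exactly while the spectrum collapses to a point.

Two of these ingredients have precedents. The flows are of Loewner type, and the conservation of critical values parallels the description of the zero-noise Schramm--Loewner evolution by real rational functions (Peltola and Wang, 2024; Alberts et al., 2024). The use of Ehrhard's inequality to pass from an upper tail to a lower tail follows Paouris and Valettas (2018).

\section{Definitions and Two Applications}

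Let $G$ be an $m\times n$ matrix of independent standard normal variables, so that we may take $H=\Sigma^{1/2}GG^T\Sigma^{1/2}$. We write $\ell_1(A)$ for the largest eigenvalue of a symmetric matrix $A$, and $\Phi$ for the standard normal distribution function. Let $\Gamma_n$ be an $n\times n$ symmetric matrix with independent centred normal entries, of variance $2$ on the diagonal and $1$ above it. Then $n^{1/6}\{\ell_1(\Gamma_n)-2\surd n\}$ converges in distribution to $F_1$ (Tracy and Widom, 1996).

For $k\in\{0,1\}$, define
\[
\Delta_k(x)=\int_0^{1/\lambda_1}\Bigl\{x-\frac{n+k}{t}-\frac{(k+1)\lambda_1}{1-\lambda_1t}-\sum_{j=1}^m\frac{\lambda_j}{1-\lambda_jt}\Bigr\}_+dt ,
\]
so that $\Delta_1=\Delta$. For $\Sigma=I$ this equals $J_{n+k,\,m+k+1}(x)$, where
\begin{equation}\label{eq:Jab}
J_{a,b}(y)=\int_0^1\Bigl(y-\frac at-\frac b{1-t}\Bigr)_+dt
=\int_{y_+}^{y}\frac{\{(r-y_+)(r-y_-)\}^{1/2}}{r}\,dr \qquad (y\ge y_+)
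\end{equation}
and $y_\pm=(\surd a\pm\surd b)^2$. The second form follows by differentiating in $y$. We also need
\[
J_a(w)=\int_{2\surd a}^w(r^2-4a)^{1/2}\,dr\qquad(w\ge2\surd a).
\]
Both functions increase continuously and strictly from $0$ to $\infty$ on the stated ranges.

\medskip
\textit{Detection of Several Signals.} With sources of strengths $\rho_1,\dots,\rho_r$ and whitened steering vectors $h_1,\dots,h_r$, we have $\Sigma=I+\sum_i\rho_ih_ih_i^T$. The test with threshold $\tau$ has power $\pr(\ell_1>\tau)$. Proposition \ref{prop:main} bounds the power from above when $\tau\ge\mu$, and so identifies experiments that are certain to be underpowered. Proposition \ref{prop:power} bounds it from below. Neither restricts $r$, the strengths or their separation.

\medskip
\textit{Testing a Bound on a Covariance Matrix.} Consider the hypothesis that $\Sigma_0-\Sigma$ is positive semidefinite, for a given $\Sigma_0$. The statistic $\ell_1$ is stochastically increasing in each $\lambda_j$. Hence, with $s(\cdot)$ computed from $\Sigma_0$, the test that rejects when $1-F_1\{s(\ell_1)\}<\alpha$ has level $\alpha$ at every sample size, for any $\alpha\le1-F_1(0)$. No inversion of $\Sigma_0$ is needed.

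\section{Bounds on the Distribution of the Largest Root}

We first state the comparison behind the upper bound in \eqref{eq:main}. All proofs are in the Appendix.

\begin{proposition}\label{prop:compare}
Let $H\sim W_m(n,\Sigma)$, let $k\in\{0,1\}$, and suppose that $\Delta_k(x)>0$.
\begin{itemize}
\item[(a)] If $J_{n+k,\,m+k+1}(y)=\Delta_k(x)$ and $H_0\sim W_m(n,I)$, then
\[
\pr\{\ell_1(H)>x\}\le\pr\{\ell_1(H_0)>y\}.
\]
\item[(b)] If $J_{n+k}(w)=\Delta_k(x)$, then $\pr\{\ell_1(H)>x\}\le\pr\{\ell_1(\Gamma_n)>w\}$.
\end{itemize}
\end{proposition}

Part (a) is an equality when $\Sigma=I$. The right sides are null distributions, which Chiani (2014) computes exactly, so the proposition can be used directly in small samples.

To put Proposition \ref{prop:main} in a more familiar form, let $t_0$ be the minimizer of $\psi$, and set
\[
\sigma=\{\psi''(t_0)/2\}^{1/3},\qquad \delta=\min(t_0,\ 1/\lambda_1-t_0).
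\]
Inspection of $\psi''$ shows that $\sigma\delta\ge1$.

\begin{corollary}\label{cor:scale}
For all $m$, $n$, $\Sigma$ and $s\ge0$,
\begin{equation}\label{eq:bern}
\pr\Bigl(\ell_1>\mu+\sigma s+\frac{2s^{3/2}}{3\delta}\Bigr)\le1-F_1(s).
\end{equation}
Moreover, there is an absolute constant $C$ such that
\begin{equation}\label{eq:var}
C^{-1}\sigma^2\le\var(\ell_1)\le\E(\ell_1-\mu)^2\le C\sigma^2 .
\end{equation}
\end{corollary}

\begin{remark}
Suppose that $m/n$ and the $\lambda_j$ stay bounded away from $0$ and $\infty$, and that $\lambda_1t_0$ stays bounded away from $1$. Then $\sigma\asymp n^{1/3}$ and $\delta\asymp1$, while the extra terms in \eqref{eq:psi} change $\mu$ by $O(1)$. In this regime $(\ell_1-\mu)/\sigma$ converges in distribution to $F_1$ (Lee and Schnelli, 2016; Knowles and Yin, 2017). So for each $s\ge0$, the inequality \eqref{eq:bern} becomes an equality in the limit.
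\end{remark}

\begin{remark}
The dimension does not appear in \eqref{eq:main}. By truncation, the bounds hold for Gaussian observations in a Hilbert space with any nonzero trace-class covariance.
\end{remark}

\begin{remark}\label{rem:goe}
Let $A$ be symmetric with eigenvalues $\alpha_1\ge\dots\ge\alpha_m$. If $\Sigma=I+A/\surd n$ and $n\to\infty$, then $(H-nI)/\surd n$ converges in distribution to $A+\Gamma_m$. Substituting $t=1-z/\surd n$ shows that \eqref{eq:main} also holds for $\ell_1(A+\Gamma_m)$, with $\psi$ replaced by $z+2/(z-\alpha_1)+\sum_j1/(z-\alpha_j)$ on $z>\alpha_1$.
\end{remark}

\subsection{Guaranteed power}

Sample size calculations need a bound in the opposite direction, with usable constants. Let $n\ge3$. Write $(\nu)_j=\nu(\nu-1)\cdots(\nu-j+1)$, and let $e_j$ be the $j$th elementary symmetric polynomial. Let $x_*$ be the largest zero of
\begin{equation}\label{eq:poly}
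\sum_{j=0}^m(-1)^j\,(n-2)_j\,e_j(\lambda_1,\dots,\lambda_m)\,x^{m-j}.
\end{equation}
This is the expected characteristic polynomial of a $W_m(n-2,\Sigma)$ matrix. Its zeros are real (Marcus et al., 2015), and their sum is positive, so $x_*>0$.

\begin{proposition}\label{prop:power}
For $n\ge3$ and all $m$ and $\Sigma$, the median of $\ell_1$ is at least $x_*$. For every threshold $0<\tau\le x_*$,
\begin{equation}\label{eq:power}
\pr(\ell_1>\tau)\ge\Phi\{L(\surd x_*-\surd\tau)\},\qquad
L=\sup_{x\ge\mu}\frac{\Phi^{-1}[F_1\{s(x)\}]}{\surd x-\surd x_*}.
\end{equation}
\end{proposition}

Letting $x\to\infty$ shows that $L\ge\lambda_1^{-1/2}$, which is the slope given by Gaussian concentration. Any single value $x\ge\mu$ may be used in place of the supremum.

\section{Numerical Illustrations}

The figures below come from evaluating the formulas; no simulation is involved. In the example of Section 1,
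\[
\psi(t)=\frac{1000}{t}+\frac{1000}{1-2t}+\frac{500}{1-t},
\]
so $t_0=0.2877$, $\mu=6532.95$, $\sigma=45.73$ and $\delta=0.2123$. The upper $1\%$ point of $F_1$ is $2.0234$. Table \ref{tab:ex} compares \eqref{eq:bern} with the asymptotic value, computed without the extra terms in \eqref{eq:psi}. It also shows the classical bound $\{(n\lambda_1)^{1/2}+(\tr\Sigma)^{1/2}+\lambda_1^{1/2}\Phi^{-1}(0.99)\}^2$.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
Method & Upper $1\%$ point & Proved upper bound\\[3pt]
Tracy--Widom limit & 6612.5 & no\\
Corollary \ref{cor:scale} & 6634.5 & yes\\
Gaussian comparison and concentration & 7511.2 & yes
\end{tabular}
\caption{The example of Section 1, with $n=999$ and $m=998$.}\label{tab:ex}
\end{table}

The extra copies of $\lambda_1$ cost more when one eigenvalue dominates. For $m=1$ and $n\to\infty$, Remark \ref{rem:goe} places the upper $1\%$ point at most $3.59$ standard deviations above the mean, against the true $2.33$. For one strong signal in low dimension, the approximations of Johnstone and Nadler (2017) are the more accurate.

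\section{Discussion}

The bounds of this paper hold in every asymptotic regime and between regimes, because they do not come from an expansion. The Tracy--Widom law appears as the endpoint of a chain of finite-sample comparisons, from a general covariance to the identity, then to $\Gamma_n$, and then to its limit.

We have settled only the first of James's five problems. If $E$ is a positive definite matrix independent of $H$, our results apply to $\ell_1(E^{-1}H)$ conditionally on $E$, with $E^{-1/2}\Sigma E^{-1/2}$ in place of $\Sigma$. We have not obtained an unconditional bound in closed form, because the acceptance region is not convex in the observations that make up $E$. We also have no result for noncentral Wishart matrices, or for non-Gaussian data. Finally, we do not know whether the extra terms in \eqref{eq:psi} can be removed.

\appendix
\renewcommand{\thelemma}{A\arabic{lemma}}
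\numberwithin{equation}{section}

\section{Proofs}

\subsection{A differential inequality}

For $u\in(0,\infty)^m$, let
\[
P(u)=\pr\{GG^T\le\diag(u)\},
\]
in the positive semidefinite order. This function is symmetric and nondecreasing in each coordinate, and
\[
\pr(\ell_1\le x)=P(x/\lambda_1,\dots,x/\lambda_m).
\]

We use the inequality of Ehrhard (1983). If $\gamma$ is standard Gaussian measure, $K$ and $K'$ are nonempty closed convex sets and $0\le\alpha\le1$, then
\[
\Phi^{-1}[\gamma\{\alpha K+(1-\alpha)K'\}]\ge\alpha\,\Phi^{-1}\{\gamma(K)\}+(1-\alpha)\,\Phi^{-1}\{\gamma(K')\}.
\]
At points where $u_i$ differs from all other coordinates, define the vector field
\[
\cB_i=\Bigl(u_i+2-n+\sum_{j\ne i}\frac{u_i}{u_i-u_j}\Bigr)\partial_i+\sum_{j\ne i}\frac{u_j}{u_j-u_i}\,\partial_j .
\]
The identity in the next lemma is a form of the system of Muirhead (1970). We give a direct proof, which also covers $n<m$.

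\begin{lemma}\label{lem:pde}
The function $\Phi^{-1}\circ P$ is concave, and $\cB_iP=-2u_i\partial_i^2P$. Consequently $\cB_iP\ge0$ wherever $P\ge1/2$.
\end{lemma}

\begin{proof}
The condition $XX^T\le\diag(u)$ says that the block matrix with rows $(\diag(u),X)$ and $(X^T,I)$ is positive semidefinite. It is therefore jointly convex in $(X,u)$, and Ehrhard's inequality shows that $g=\Phi^{-1}\circ P$ is concave.

Let $X$ have rows $x_1,\dots,x_m$, and put $W=XX^T$. A change of variables gives
\[
P(u)=(2\pi)^{-mn/2}\prod_ju_j^{n/2}\int_{\|X\|\le1}\exp\Bigl(-\frac12\sum_ju_jW_{jj}\Bigr)dX ,
\]
where $\|\cdot\|$ is the operator norm. So $P$ is smooth. Writing $\langle\cdot\rangle$ for the normalized average under this integral, we have
\begin{equation}\label{eq:derivs}
\frac{2u_i\partial_iP}{P}=n-u_i\langle W_{ii}\rangle,\qquad
\frac{4u_i\partial_i^2P}{P}=\frac{n^2-2n}{u_i}-2n\langle W_{ii}\rangle+u_i\langle W_{ii}^2\rangle .
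\end{equation}

Consider the vector field whose $i$th row is that of $(I-XX^T)X$ and whose other rows vanish. At almost every boundary point of the convex body $\|X\|\le1$, the normal is $ab^T$, where $a$ and $b$ are the leading singular vectors. There $(I-XX^T)Xb=0$, so the field is tangent to the boundary. Its divergence is $n-(n+2)W_{ii}-\sum_{j\ne i}W_{jj}$, and the divergence theorem gives
\begin{equation}\label{eq:div}
\bigl\langle n-(n+2+u_i)W_{ii}+u_iW_{ii}^2\bigr\rangle+\sum_{j\ne i}\bigl\langle u_iW_{ij}^2-W_{jj}\bigr\rangle=0 .
\end{equation}
Rotations of the pair $(x_i,x_j)$ preserve the body and Lebesgue measure. Applying an infinitesimal rotation to the integral of $W_{ij}$ gives $(u_i-u_j)\langle W_{ij}^2\rangle=\langle W_{jj}-W_{ii}\rangle$. By \eqref{eq:derivs}, the $j$th summand in \eqref{eq:div} is thus
\[
\frac{2(u_i\partial_iP-u_j\partial_jP)}{(u_i-u_j)P},
\]
and the first term is $\{4u_i\partial_i^2P+2(u_i+2-n)\partial_iP\}/P$. This proves the identity. Finally,
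\[
\partial_i^2P=\Phi'(g)\{\partial_i^2g-g\,(\partial_ig)^2\}\le0\quad\text{when }g\ge0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}(a)}

\textit{An auxiliary function.} Put $\nu=n+k$ and $M=m+k+1$. A \emph{configuration} is a list of poles $0<a_1\le\dots\le a_M$ with $a_1=\dots=a_{k+1}$. Associate with it
\[
V(z)=z-\nu\log z+\sum_{l=1}^M\log|a_l-z|,\qquad
\varphi(z)=zV'(z)=z-\nu+\sum_{l=1}^M\frac z{z-a_l},
\]
and the area
\[
D(a)=\int_0^{a_1}\{V'(z)\}_+\,dz .
\]
The area is a continuous function of $a$. We consider only configurations with $D(a)>0$.

On $(0,a_1)$ the function $\varphi$ is concave and negative near both ends. It therefore has two simple zeros $z_1<z_2$ there, and $D(a)=V(z_2)-V(z_1)$. The polynomial $\varphi(z)\prod_l(z-a_l)$ is monic of degree $M+1$. It has a zero of order $r-1$ at a pole of multiplicity $r$. It also has a zero in each open gap between consecutive distinct poles, because $\varphi$ runs from $+\infty$ to $-\infty$ there. Together with $z_1$ and $z_2$, these account for all its zeros. So the zero in each gap is unique and simple, and the zeros other than $z_1,z_2$ can be labelled
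\[
c_l\in[a_l,a_{l+1}]\qquad(l=1,\dots,M-1).
\]
They depend continuously on $a$. Call the $m$ zeros $c_{k+1},\dots,c_{M-1}$ \emph{active}, and set
\[
R(a)=P(c_{k+1},\dots,c_{M-1}).
\]
The $k+2$ inactive zeros lie in $(0,a_1]$.

Let $u_j=x/\lambda_j$, and let $a^0$ consist of $k+1$ copies of $u_1$ followed by $u_1,\dots,u_m$. The substitution $z=xt$ shows that $D(a^0)=\Delta_k(x)$. Also $c_{k+j}\le a^0_{k+j+1}=u_j$, so
\begin{equation}\label{eq:start}
\pr(\ell_1\le x)=P(u)\ge R(a^0).
\end{equation}

\textit{A flow that conserves the area.} Choose an open gap $(a_i,a_{i+1})$. Its zero $c=c_i$ is active. Let the poles move according to
\begin{equation}\label{eq:flow}
\dot a_l=\frac{a_l}{a_l-c}\qquad(l=1,\dots,M),
\end{equation}
where $c$ is recomputed from the poles at each time $\theta$. Since $\varphi(c)=0$, partial fractions give
\[
\frac{\varphi(z)}{z-c}=1+\sum_l\frac{a_l}{(a_l-c)(z-a_l)} .
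\]
Hence, at fixed $z$,
\begin{equation}\label{eq:Vdot}
\partial_\theta V=1-\frac{\varphi(z)}{z-c},\qquad
\partial_\theta\varphi=-z\,\frac{\partial}{\partial z}\Bigl\{\frac{\varphi(z)}{z-c}\Bigr\}.
\end{equation}
Both $\varphi$ and $V'$ vanish at $z_1$ and $z_2$, so the first equation shows that $D$ is constant.

By the second equation, each zero $c'\ne c$ of $\varphi$ has velocity $c'/(c'-c)$. By \eqref{eq:flow}, so does each zero of the polynomial that sits at a multiple pole. For $c$ itself, the second equation gives $\dot c=c\varphi''(c)/\{2\varphi'(c)\}$. Write $\varphi$ as a ratio of products, and use $\sum_lc/(c-a_l)=\nu-c$. This yields
\[
\dot c=\sum_{c'\ne c}\frac c{c-c'}-\sum_l\frac c{c-a_l}=c-\nu+\sum_{c'\ne c}\frac c{c-c'},
\]
where $c'$ runs over the other $M$ zeros of the polynomial, with multiplicity.

Let $j=i-k$ be the index of $c$ among the active zeros. Comparing these velocities with $\cB_j$, we obtain
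\begin{equation}\label{eq:Rdot}
\dot R=\cB_jP+\Bigl(\sum_{c'\ \mathrm{inactive}}\frac c{c-c'}-k-2\Bigr)\partial_jP .
\end{equation}
The sum has $k+2$ terms, each greater than $1$, and $\partial_jP\ge0$. By Lemma \ref{lem:pde},
\begin{equation}\label{eq:mono}
\dot R\ge0\quad\text{whenever }R\ge1/2 .
\end{equation}

\textit{Collapsing the poles.} Now run \eqref{eq:flow} backwards in time from $a^0$. While the chosen gap is open, $c$ is a simple zero strictly inside it and depends smoothly on the poles. The poles on either side of $c$ follow one smooth vector field, so equal poles stay equal and distinct poles stay distinct. Those below $c$ increase and those above $c$ decrease. Hence all remain in $[a^0_1,a^0_M]$, and the solution continues until the gap closes. The length $h$ of the gap decreases at rate at least $a_1^0/h$, so it closes in finite time.

By monotonicity the poles converge at that time. The limit is a configuration with the same area and fewer distinct poles. Repeating the step finitely often, we reach a configuration $a^1=(y,\dots,y)$ with
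\[
J_{n+k,\,m+k+1}(y)=D(a^1)=\Delta_k(x),\qquad R(a^1)=P(y,\dots,y)=\pr\{\ell_1(H_0)\le y\}.
\]

We claim that $R(a^1)>1/2$. By Ehrhard's inequality, $\Phi^{-1}\{\pr(\|G\|\le r)\}$ is concave in $r$, and it is strictly increasing. So $\|G\|$ is distributed as an increasing convex function of a normal variable, and its median is at most its mean. The mean is at most $\surd m+\surd n$ by Gordon's inequality (Davidson and Szarek, 2001, Theorem II.13). Since $\Delta_k(x)>0$, \eqref{eq:Jab} gives $\surd y>\surd m+\surd n$, and the claim follows.

Traverse the path forwards, from $a^1$ to $a^0$. The function $R$ is continuous, starts above $1/2$, and satisfies \eqref{eq:mono} except at finitely many times. It is therefore nondecreasing, and $R(a^0)\ge R(a^1)$. With \eqref{eq:start}, this proves part (a). \qed

\subsection{Proof of Proposition \ref{prop:compare}(b) and of the upper bound in \eqref{eq:main}}

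From \eqref{eq:Jab}, $J_{a,b}=J_{b,a}$, and for fixed $a$ and $w>2\surd a$,
\begin{equation}\label{eq:Jlim}
J_{a,b}(b+w\surd b)\to J_a(w)\qquad(b\to\infty).
\end{equation}
By the central limit theorem, $\{W_n(b,I)-bI\}/\surd b$ converges in distribution to $\Gamma_n$. The variable $\ell_1(\Gamma_n)$ has a continuous distribution.

Let $b>m$. Apply part (a) to the $b\times b$ covariance $\diag(\Sigma,\epsilon I)$, and let $\epsilon\to0$. The matrices $W_b(n,I)$ and $W_n(b,I)$ have largest eigenvalues with the same law, so
\[
\pr(\ell_1>x)\le\pr[\ell_1\{W_n(b,I)\}>y_b],\qquad J_{n+k,\,b+k+1}(y_b)=\Delta_k(x).
\]
By \eqref{eq:Jlim}, $(y_b-b)/\surd b\to w$. Letting $b\to\infty$ proves part (b).

Now let $x>\mu$, write $\Delta=\Delta(x)$, and define $w$ by $J_{n+1}(w)=\Delta$. Part (b) with $k=1$ gives
\begin{equation}\label{eq:step1}
\pr(\ell_1>x)\le\pr\{\ell_1(\Gamma_n)>w\}.
\end{equation}
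Next apply part (b) with $k=0$ to a $W_n(b,I)$ matrix, which has dimension $n$ and $b$ degrees of freedom. Defining $y_b'$ and $w_b$ by $J_{b,\,n+1}(y_b')=J_b(w_b)=\Delta$, we get
\[
\pr[\ell_1\{W_n(b,I)\}>y_b']\le\pr\{\ell_1(\Gamma_b)>w_b\}.
\]
As $b\to\infty$, the left side tends to the right side of \eqref{eq:step1}, by \eqref{eq:Jlim}. For $s>0$ we have $J_b(2\surd b+b^{-1/6}s)\to4s^{3/2}/3$. Hence $b^{1/6}(w_b-2\surd b)\to s(x)$, and the right side tends to $1-F_1\{s(x)\}$. This proves the upper bound for $x>\mu$, and the case $x=\mu$ follows by continuity. \qed

\subsection{Removing one coordinate}

The lower bounds use the flow of $\cB_m$ itself. First note that, by Lemma \ref{lem:pde} with $m=1$, $\pr(\chi_n^2\le r)\ge1/2$ implies $r\ge n-2$. Also $P(u)\le\pr(\chi^2_n\le u_1)$ for every $m$.

Let $m\ge2$, $u_1\le\dots\le u_{m-1}<u_m$ and $P(u)>1/2$. Write $c=u_m$, and solve
\begin{equation}\label{eq:flow2}
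\dot u_j=\frac{u_j}{u_j-c}\quad(j<m),\qquad \dot c=c+2-n+\sum_{j<m}\frac c{c-u_j}.
\end{equation}

\begin{lemma}\label{lem:escape}
The solution exists for all times $\theta\ge0$. As $\theta\to\infty$, $c\to\infty$, $e^{-\theta}c$ has a finite limit, and $(u_1,\dots,u_{m-1})$ tends to a point $u^*\in(0,\infty)^{m-1}$ with $P(u^*)\ge P(u)$.

Moreover, let
\[
U(z)=z-\nu\log z+\beta\log(u_1-z)+\sum_{j=1}^m\log(u_j-z),
\]
with constants $\nu$ and $\beta$. If $z$ moves by $\dot z=z/(z-c)$, then
\begin{equation}\label{eq:transport}
\frac d{d\theta}U(z)=1+\Bigl(\nu+1-n-\frac{\beta c}{c-u_1}\Bigr)\frac1{c-z}+\frac c{(c-z)^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pde}, $P$ is nondecreasing along the solution. So $u_1$ stays above the median of $\chi^2_n$, which is positive and at least $n-2$. It follows that $\dot c\ge1$, while the other coordinates decrease and keep their order. The sum in \eqref{eq:flow2} is thus bounded, so $\dot c=c+O(1)$. This gives global existence and the stated limits. Deleting the last row of $G$ shows that $P(u_1,\dots,u_m)\le P(u_1,\dots,u_{m-1})$, and hence $P(u^*)\ge P(u)$.

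For \eqref{eq:transport}, the derivatives of $z$, $-\nu\log z$, $\log(u_j-z)$ with $j<m$, and $\log(c-z)$ are respectively
\[
1-\frac c{c-z},\qquad\frac\nu{c-z},\qquad-\frac c{(c-u_j)(c-z)},\qquad\frac{\dot c-1}{c-z}+\frac c{(c-z)^2}.
\]
Add these and substitute for $\dot c$.
\end{proof}

\subsection{Proof of the lower bound in \eqref{eq:main}}

Take $\nu=n+1$ and $\beta=4$. For $u_1\le\dots\le u_m$, put
\[
\tilde D(u)=\int_0^{u_1}\{U'(z)\}_+\,dz=\max_{0<z\le z'<u_1}\{U(z')-U(z)\};
\]
the two forms agree because $U'$ is concave. For $d\ge0$, let $y(d)\ge(\surd\nu+\surd5)^2$ solve $J_{\nu,5}(y)=d$. We show by induction on $m$ that
\begin{equation}\label{eq:claim}
P(u)\le\pr[\chi^2_n\le y\{\tilde D(u)\}].
\end{equation}

For $m=1$ we have $\tilde D(u)=J_{\nu,5}(u_1)$, so $u_1\le y\{\tilde D(u)\}$. Let $m\ge2$. The right side of \eqref{eq:claim} exceeds $1/2$, so we may assume $P(u)>1/2$. By continuity we may also assume $u_{m-1}<u_m$. Run the flow \eqref{eq:flow2}. The derivative in $z$ of the right side of \eqref{eq:transport} is
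\[
\frac1{(c-z)^2}\Bigl(2+\frac{2c}{c-z}-\frac{4c}{c-u_1}\Bigr)\le0\qquad(0<z<u_1).
\]
So $U(z')-U(z)$ is nonincreasing for moving points $z\le z'$. The motion maps the initial interval $(0,u_1)$ increasingly onto the current one, and therefore $\tilde D$ is nonincreasing. In the limit $\tilde D(u^*)\le\tilde D(u)$, while $P(u^*)\ge P(u)$. The inductive hypothesis at $u^*$ now gives \eqref{eq:claim}.

For $u_j=x/\lambda_j$ we have $\tilde D(u)\le\Delta(x)=\Delta$. Thus
\begin{equation}\label{eq:chi}
\pr(\ell_1>x)\ge\pr(\chi_n^2>y),\qquad y=y(\Delta).
\end{equation}

It remains to estimate the right side. Below, $C$ denotes absolute constants. Let $I(r)=r-\nu-\nu\log(r/\nu)$, and write $I=I(y)$ and $v=(y-\nu)^2/y$. Then $v\ge5$ and $I\ge v/2$. Restricting the first integral in \eqref{eq:Jab} to $\nu/y\le t\le1-1/(y-\nu)$ gives
\[
\Delta\ge I-1-5\log v\ge I-1-5\log(2I).
\]
Hence $I\le C(1+\Delta)$ and $e^{-I/2}\ge C^{-1}(1+\Delta)^{-5/2}e^{-\Delta/2}$.

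By Stirling's formula, the $\chi^2_n$ density is at least $C^{-1}\nu r^{-3/2}e^{-I(r)/2}$. On the interval from $y$ to $y+y/(y-\nu)$ we have $r\le2y$ and $I(r)\le I+1+1/v$. Therefore
\[
\pr(\chi^2_n>y)\ge C^{-1}\,\frac\nu y\,v^{-1/2}\,e^{-I/2}\ge C^{-1}(1+I)^{-3/2}e^{-I/2}.
\]
The last step uses $v\le2I$ and $y/\nu\le\max(2,8I)$. Combining these estimates with \eqref{eq:chi} proves the lower bound. \qed

\subsection{Proof of Proposition \ref{prop:power}}

Take $\nu=n-2$ and $\beta=0$, and define
\[
Q_m(u)=\sum_{j=0}^m(-1)^j(\nu)_j\,e_{m-j}(u)=\frac{\nu!}{2\pi i}\oint e^{U(z)}\frac{dz}z ,
\]
where the contour is a small circle about the origin. Under \eqref{eq:flow2}, the right side of \eqref{eq:transport} is $1+z/(c-z)^2$. The motion $\dot z=z/(z-c)$ changes the form $dz/z$ at the logarithmic rate $-z/(c-z)^2$. Letting the contour move with it, we obtain $\dot Q_m=Q_m$.

We show by induction that $Q_m\ge0$ on the open set $\{P>1/2\}$. For $m=1$ this is the inequality $u_1\ge n-2$. For $m\ge2$, symmetry and continuity allow us to assume $u_1\le\dots\le u_{m-1}<u_m$. The difference $Q_m-u_mQ_{m-1}(u_1,\dots,u_{m-1})$ does not involve $u_m$. So Lemma \ref{lem:escape} gives
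\[
Q_m(u)=\lim_{\theta\to\infty}e^{-\theta}Q_m\{u(\theta)\}=\Bigl(\lim_{\theta\to\infty}e^{-\theta}c\Bigr)Q_{m-1}(u^*)\ge0 .
\]

The nonzero polynomial $Q_m$ is affine in each variable, hence harmonic. By the minimum principle it is strictly positive on $\{P>1/2\}$. At $u_j=x/\lambda_j$ it is a positive multiple of \eqref{eq:poly}. Thus $\pr(\ell_1\le x_*)\le1/2$, which is the first assertion.

By Ehrhard's inequality, $g(r)=\Phi^{-1}\{\pr(\|\Sigma^{1/2}G\|\le r)\}$ is concave. We have $g(\surd x_*)\le0$. For $x\ge\mu$, Proposition \ref{prop:main} gives $g(\surd x)\ge\Phi^{-1}[F_1\{s(x)\}]>0$, so $x>x_*$. With $\rho=(\surd x_*-\surd\tau)/(\surd x-\surd x_*)$, concavity yields
\[
g(\surd\tau)\le(1+\rho)\,g(\surd x_*)-\rho\,g(\surd x)\le-\rho\,\Phi^{-1}[F_1\{s(x)\}].
\]
Optimizing over $x$ proves \eqref{eq:power}. \qed

\subsection{Proof of Corollary \ref{cor:scale}}

The function $\psi$ is a positive combination of terms $1/|t-p|$, with $|t_0-p|\ge\delta$. Since $\psi'(t_0)=0$, expanding each term about $t_0$ gives
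\begin{equation}\label{eq:quad}
\frac{\sigma^3h^2}{1+|h|/\delta}\le\psi(t_0+h)-\mu\le\frac{\sigma^3h^2}{1-|h|/\delta}.
\end{equation}
The first inequality holds throughout the domain of $\psi$, and the second for $|h|<\delta$.

Put $\eta=\surd s/(\sigma\delta)$, $h=\surd s/\{\sigma(1+\eta)\}$ and $r=\sigma s(1+2\eta/3)$. Integrating over $[t_0-h,t_0+h]$, we find
\[
\Delta(\mu+r)\ge2hr-\frac23\sigma^3h^3(1+\eta)
=s^{3/2}\Bigl\{\frac43+\frac2{3(1+\eta)}-\frac2{3(1+\eta)^2}\Bigr\}\ge\frac43s^{3/2}.
\]
So \eqref{eq:bern} follows from Proposition \ref{prop:main}. As $\sigma\delta\ge1$, it implies $\E(\ell_1-\mu)_+^2\le C\sigma^2$.

The function $g(x)=\Phi^{-1}\{\pr(\ell_1\le x)\}$ is concave by Lemma \ref{lem:pde}. The lower bound in \eqref{eq:main} gives $g(\mu)\le C_1$, and \eqref{eq:bern} gives $g(\mu+C_2\sigma)\ge C_1+1$, for absolute constants $C_1$ and $C_2$. By concavity,
\[
\pr(\ell_1\le\mu-r\sigma)\le\Phi(C_1-r/C_2)\qquad(r\ge0).
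\]
This completes the proof of the upper bound in \eqref{eq:var}.

Finally, the first inequality in \eqref{eq:quad} and $\sigma\delta\ge1$ give
\[
\Delta(\mu+\sigma)\le\int_{-\infty}^\infty\Bigl(1-\frac{z^2}{1+|z|}\Bigr)_+dz<4 .
\]
By \eqref{eq:main}, both $\pr(\ell_1>\mu+\sigma)$ and $\pr(\ell_1\le\mu)$ are bounded below by positive absolute constants. Hence $\var(\ell_1)\ge C^{-1}\sigma^2$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Alberts, T., Byun, S.-S., Kang, N.-G. and Makarov, N. (2024). Pole dynamics and an integral of motion for multiple SLE(0). \emph{Selecta Math.} 30.

Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 1643--1697.

Bandeira, A. S., Boedihardjo, M. T. and van Handel, R. (2023). Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 419--487.

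Baslingker, J. (2026). Optimal upper tail estimates for the edge eigenvalues of $\beta$-ensembles. arXiv:2610.11239.

Baslingker, J., Basu, R., Bhattacharjee, S. and Krishnapur, M. (2024). Optimal tail estimates in $\beta$-ensembles and applications to last passage percolation. arXiv:2405.12215.

Bloemendal, A. and Vir\'ag, B. (2013). Limits of spiked random matrices I. \emph{Probab. Theory Related Fields} 156, 795--825.

Brailovskaya, T. and van Handel, R. (2024). Extremal random matrices with independent entries and matrix superconcentration inequalities. Preprint.

Chiani, M. (2014). Distribution of the largest eigenvalue for real Wishart and Gaussian random matrices and a simple approximation for the Tracy--Widom distribution. \emph{J. Multivariate Anal.} 129, 69--81.

Constantine, A. G. (1963). Some non-central distribution problems in multivariate analysis. \emph{Ann. Math. Statist.} 34, 1270--1285.

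Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, 317--366. North-Holland.

Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 281--301.

El Karoui, N. (2007). Tracy--Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices. \emph{Ann. Probab.} 35, 663--714.

Hashiguchi, H., Numata, Y., Takayama, N. and Takemura, A. (2013). The holonomic gradient method for the distribution function of the largest root of a Wishart matrix. \emph{J. Multivariate Anal.} 117, 296--312.

Husson, J. and McKenna, B. (2024). Large deviations for the largest eigenvalue of generalized sample covariance matrices. \emph{Electron. J. Probab.} 29.

James, A. T. (1964). Distributions of matrix variates and latent roots derived from normal samples. \emph{Ann. Math. Statist.} 35, 475--501.

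Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} 29, 295--327.

Johnstone, I. M. (2009). Approximate null distribution of the largest root in multivariate analysis. \emph{Ann. Appl. Statist.} 3, 1616--1633.

Johnstone, I. M. and Nadler, B. (2017). Roy's largest root test under rank-one alternatives. \emph{Biometrika} 104, 181--193. arXiv:1310.6581.

Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169, 257--352.

Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23, 110--133.

Ledoux, M. and Rider, B. (2010). Small deviations for beta ensembles. \emph{Electron. J. Probab.} 15, 1319--1343.

Lee, J. O. and Schnelli, K. (2016). Tracy--Widom distribution for the largest eigenvalue of real sample covariance matrices with general population. \emph{Ann. Appl. Probab.} 26, 3786--3839.

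Maillard, A. (2021). Large deviations of extreme eigenvalues of generalized sample covariance matrices. \emph{Europhys. Lett.} 133, 20005.

Marcus, A. W., Spielman, D. A. and Srivastava, N. (2015). Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182, 327--350.

Mo, M. Y. (2012). Rank 1 real Wishart spiked model. \emph{Comm. Pure Appl. Math.} 65, 1528--1638.

Muirhead, R. J. (1970). Systems of partial differential equations for hypergeometric functions of matrix argument. \emph{Ann. Math. Statist.} 41, 991--1001.

Paouris, G. and Valettas, P. (2018). A Gaussian small deviation inequality for convex functions. \emph{Ann. Probab.} 46, 1441--1454.

Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. \emph{Statist. Sinica} 17, 1617--1642.

Peltola, E. and Wang, Y. (2024). Large deviations of multichordal SLE$_{0+}$, real rational functions, and zeta-regularized determinants of Laplacians. \emph{J. Eur. Math. Soc.} 26, 469--535.

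Roy, S. N. (1957). \emph{Some Aspects of Multivariate Analysis}. Wiley.

Silverstein, J. W. and Choi, S.-I. (1995). Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 295--309.

Tracy, C. A. and Widom, H. (1996). On orthogonal and symplectic matrix ensembles. \emph{Comm. Math. Phys.} 177, 727--754.

Wirtz, T., Kieburg, M. and Guhr, T. (2015). Limiting statistics of the largest and smallest eigenvalues in the correlated Wishart model. \emph{Europhys. Lett.} 109, 20005.

\endgroup

\end{document}
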